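\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Compressible non-resistive MHD by relative energy]{Global Stability of 3D Compressible Non-Resistive MHD: A Short Proof by Relative Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

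\begin{abstract}
We give a short proof of the theorem of Li, Li, Wu and Xu that the state $(1,\mathbf 0,\be_3)$ of the compressible viscous non-resistive MHD system on $\T^3$ is globally stable under small $x_3$-symmetric perturbations. All decay comes from one Lyapunov inequality in $L^2$, obtained by comparing the physical energy of the solution with that of its $x_3$-average. Derivatives are controlled by the ordinary symmetric energy estimate, and interpolation links the two. The argument also lowers the required regularity from $H^8$ to $H^4$ and, for data in $H^s$, gives decay in $H^{s-i}$ for every $1\le i\le s$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The system and the equilibrium}
Let $\rho$, $\bu$ and $\bb$ be the density, velocity and magnetic field of a viscous, perfectly conducting barotropic fluid in $\T^3=\mathbb R^3/\mathbb Z^3$. In conservation form they satisfy
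\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)=L\bu+\bF,\\
&\partial_tb_j+\dv(b_j\bu-u_j\bb)=0,\quad j=1,2,3,\qquad \dv\bb=0.
\end{aligned}\right.
\end{equation}
Here $L=\mu\Delta+(\lambda+\mu)\nabla\dv$ with $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\lambda+\mu>0$. The force $\bF$ and the total pressure $q$ are
\begin{equation}\label{force}
\bF=\bb\cdot\nabla\bb-\nabla q=\dv(\bb\otimes\bb-qI),\qquad q=P(\rho)+\tfrac12|\bb|^2,
\end{equation}
where $P$ is smooth, $P'>0$ and $P'(1)=1$. We write
\[
\rho=1+a,\qquad \bb=\be_3+\bB,\qquad U=(a,\bu,\bB),\qquad U|_{t=0}=U_0,
\]
and use the subscript $h$ for the first two components of a vector. The data have the parity
\begin{equation}\label{sym}
a_0,\ \bu_{0,h},\ B_{0,3}\ \text{ even in }x_3,\qquad u_{0,3},\ \bB_{0,h}\ \text{ odd in }x_3,
\end{equation}
and carry no total momentum:
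\begin{equation}\label{mom}
\int_{\T^3}\rho_0\bu_0\,dx=0 .
\end{equation}
The average and the oscillation of a function are $\ol f=\int_{\T}f\,dx_3$ and $\wt f=f-\ol f$.

\subsection{Main result}
\begin{thm}\label{thm1}
Fix an integer $s\ge4$ and $\sigma\in(0,1)$. There are $\varepsilon_0,C>0$ with the following property. If $U_0\in H^s(\T^3)$ satisfies $\dv\bB_0=0$, \eqref{sym}, \eqref{mom} and $\|U_0\|_{H^s}\le\varepsilon\le\varepsilon_0$, then \eqref{mhd} has a unique global classical solution, and for all $t\ge0$,
\begin{gather}
\|U(t)\|_{H^{s-1}}\le C\varepsilon,\qquad \|U(t)\|_{H^s}\le C\varepsilon(1+t)^{\frac\sigma2},\label{bounds}\\
\|(\wt a,\bu,\wt\bB)(t)\|_{H^{s-i}}\le C\varepsilon(1+t)^{\frac{\sigma-i}2},\qquad 1\le i\le s.\label{decay}
\end{gather}
\end{thm}

Li, Li, Wu and Xu \cite[Theorem 1.1]{LLWX} proved this for $s>7$, $\sigma<1/2$ and $i=1,2,3$, assuming also that $a_0$ and $\bB_0$ have mean zero. Our purpose is a simpler proof; the wider range of parameters is a by-product. We use no estimate from \cite{LLWX}. The only results quoted are classical calculus inequalities and local existence.

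\subsection{Background}
Pan, Zhou and Zhu \cite{PZZ} used a parity condition of the form \eqref{sym} to prove stability for the incompressible system on $\T^3$; see Jiu, Xie and Yan \cite{JXY} for later work on that problem. For compressible fluids, Tan and Wang \cite{TW} treated a horizontal layer in Lagrangian coordinates, Wu and Zhu \cite{WZhu} the torus $\T^2$, Dong, Wu and Zhai \cite{DWZ} planar flows with a vertical field, and Wu and Zhai \cite{WZhai} the torus $\T^3$ with a Diophantine background field. Qiao, Sun, Wu and Xu \cite{QSWX} recently treated heat-conducting fluids on $\T^2$, with a uniform bound on the top norm.

The closest work is \cite{LLWX}. That proof estimates the averaged and the oscillatory equations separately, each at two high Sobolev levels. It uses the total pressure for the averages, and an effective velocity, the Leray projection and density-weighted cancellations for the oscillations. Ten time-weighted functionals are then coupled through a large shift of the time variable.

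\subsection{The relative energy}
Every triple $(\rho(x_h),\mathbf 0,b_3(x_h)\be_3)$ with constant total pressure is a steady state. So $U$ need not decay, and we look for a Lyapunov functional that vanishes on this whole family. Choose $\Pi$ with $\Pi''(\rho)=P'(\rho)/\rho$, and set
\[
\cH(\rho,\bb)=\int_{\T^3}\Big(\Pi(\rho)+\frac12|\bb|^2\Big)dx,\qquad
q_*=P(\ol\rho)+\frac12|\ol\bb|^2,\qquad p=q_*-\int_{\T^3}q_*\,dx .
\]
Thus $\cH$ is the potential energy, and $p$ measures how far the averaged state is from pressure balance. Our functional is
\begin{equation}\label{defR}
\cR=\frac12\int_{\T^3}\rho|\bu|^2dx+\cH(\rho,\bb)-\cH(\ol\rho,\ol\bb)+\frac14\int_{\T^3}p^2\,dx .
\end{equation}
By convexity it is comparable to the squared $L^2$ norm of
\[
V=(\bu,W,p),\qquad\text{where } W=(\wt a,\wt\bB).
\]

Two facts drive the proof. First, the exact energy law shows that $\frac{d}{dt}\cR$ equals the viscous term up to a small multiple of $\|\bu\|_{H^1}(\|W\|_{H^{-1}}+\|p\|_{L^2})$. This replaces the term-by-term cancellation of the non-decaying coefficients $\ol a$ and $\ol\bB$. Second, the force controls exactly the norms in this error:
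\[
\|W\|_{H^{-1}}+\|p\|_{L^2}\le C\|\bF\|_{H^{-1}} .
\]
Hence one cross term, momentum against force, turns $\cR$ into an equivalent functional $\cL$ that dissipates $\|\bu\|_{H^1}^2+\|\bF\|_{H^{-1}}^2$.

\subsection{The weighted energy functional}
This dissipation is one derivative weaker than $\cL$. We make up the difference by interpolating with the usual energy $E_s\simeq\|U\|_{H^s}^2$, and apply Gronwall's inequality to
\begin{equation}\label{defPhi}
\Phi=(1+t)^{-\sigma}E_s+\kappa(1+t)^{s-\sigma}\cL
\end{equation}
for a small constant $\kappa>0$. The estimate of $E_s$ involves neither averaging nor any damping of $a$ or $\bB$.

\begin{rem}
Several ideas are borrowed. The damping of the total pressure in the averaged equations, which motivates the last term of \eqref{defR}, is the main observation of \cite{LLWX}; related unknowns appear in \cite{DWZ,WZhu}. The weight $(1+t)^{-\sigma}$ on the top norm comes from \cite{PZZ}. Coupling low-order decay to a high-order bound by interpolation is the two-tier method of Guo and Tice \cite{GT}, applied to MHD in \cite{TW}. Relative energies \cite{Daf} and cross terms \cite{MN,Kaw} are classical, and Park \cite{Park} used potential energy relative to a stratified state to obtain decay for the porous media and Stokes transport equations. Our contribution is the functional \eqref{defR} together with the $H^{-1}$ estimate of the force, which confine the whole damping argument to $L^2$.
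\end{rem}

\subsection{Organization}
Section \ref{pre} recalls the standard tools. Section \ref{apr} proves the three a priori estimates, and Section \ref{clo} deduces Theorem \ref{thm1}.

From now on, unmarked integrals are over $\T^3$ and repeated indices are summed. For $r\in\mathbb R$ we put $\|f\|_r=\|(1-\Delta)^{r/2}f\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle_r$. The positive constants $c$, $C$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $s,\sigma,\mu,\lambda$ and $P$.

\section{Preliminaries}\label{pre}

The maps $f\mapsto\ol f$ and $f\mapsto\wt f$ commute with derivatives and are orthogonal projections in every $H^r$. Fourier series give
\begin{gather}
\|\wt f\|_{-1}\le\|\partial_3f\|_{-1},\qquad \Big\|f-\int f\Big\|_0\lesssim\|\nabla f\|_{-1},\label{poin}\\
\|f\|_{(1-\theta)r_0+\theta r_1}\le\|f\|_{r_0}^{1-\theta}\|f\|_{r_1}^{\theta},\qquad 0\le\theta\le1.\label{interp}
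\end{gather}
We also have
\begin{equation}\label{prod}
\|fg\|_1\lesssim\|f\|_2\|g\|_1,\qquad \|fg\|_{-1}\lesssim\|f\|_2\|g\|_{-1}.
\end{equation}
The first bound follows from $H^2\subset L^\infty$ and $H^1\subset L^4$, and the second is its dual. Next are Moser's inequalities \cite{KM,Maj}, combined with $H^2\subset L^\infty$.

\begin{lem}\label{moser}
Let $1\le m\le s$ be an integer and $|\alpha|\le m$. Then
\[
\|[\partial^\alpha,f]g\|_0\lesssim\|\nabla f\|_2\|g\|_{m-1}+\|\nabla f\|_{m-1}\|g\|_2 .
\]
If $G$ is smooth on the open unit ball and $\|f\|_{L^\infty}\le\frac12$, then $\|G(f)-G(0)\|_m\le C_{G,m}\|f\|_m$.
\end{lem}

With $D_t=\partial_t+\bu\cdot\nabla$, and under the constraint $\dv\bB=0$, system \eqref{mhd} reads
\begin{equation}\label{quasi}
\left\{\begin{aligned}
&D_ta+\rho\dv\bu=0,\\
&D_t\bu+\rho^{-1}\big(P'(\rho)\nabla a+b_j\nabla B_j-\bb\cdot\nabla\bB-L\bu\big)=0,\\
&D_t\bB+\bb\dv\bu-\bb\cdot\nabla\bu=0.
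\end{aligned}\right.
\end{equation}
This is a symmetrizable hyperbolic--parabolic system. The classical local theory \cite{VH,Kaw}, which is the same on $\T^3$ as on $\mathbb R^3$, gives the following.

\begin{prop}\label{local}
Let $s\ge4$ be an integer, $U_0\in H^s$ and $\inf\rho_0>0$. Then \eqref{quasi} has a unique classical solution with $\rho>0$ on a maximal interval $[0,T^*)$, and
\[
U\in C([0,T^*);H^s),\qquad \bu\in L^2_{\rm loc}([0,T^*);H^{s+1}).
\]
If $T^*<\infty$, then $\|U\|_s+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{prop}

\section{A priori estimates}\label{apr}

Let $U$ be the maximal solution with data as in Theorem \ref{thm1}. By \eqref{quasi}, $\dv\bB$ solves the continuity equation, so it remains zero and \eqref{mhd} holds. In particular $\int\rho\bu=0$ for all $t$. With $S=\operatorname{diag}(1,1,-1)$, the system is invariant under $(a,\bu,\bB)(x)\mapsto(a,S\bu,-S\bB)(Sx)$, so uniqueness preserves \eqref{sym}. We need only one consequence of the parity, namely $\ol{\bB_h}=0$, which gives
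\begin{equation}\label{vert}
\bB_h=\wt{\bB_h},\qquad \ol\bb=\ol{b_3}\,\be_3,\qquad \dv(\ol\bb\otimes\ol\bb)=\ol\bb\cdot\nabla\ol\bb=0 .
\end{equation}

In this section we work on an interval $[0,T]\subset[0,T^*)$ on which
\begin{equation}\label{ass}
\sup_{0\le t\le T}\|U(t)\|_3+\int_0^T\|\bu(t)\|_3\,dt\le\delta .
\end{equation}
The number $\delta\in(0,1)$ will be decreased finitely many times, independently of $T$, and no implicit constant depends on it. We may assume $\|U\|_{L^\infty}\le\frac12$, and we have $\|U\|_{W^{1,\infty}}\lesssim\delta$. Since $|\int\bu|=|\int a\bu|\le\delta\|\bu\|_0$, Poincar\'e's inequality yields
\begin{equation}\label{poinu}
\|\bu\|_1\lesssim\|\nabla\bu\|_0 .
\end{equation}

\subsection{Estimate of $E_m$}
We start with the usual symmetric energy estimate, keeping track of a factor $\bu$ in every error term. Let
\[
E_m=\sum_{|\alpha|\le m}\int\Big(\frac{P'(\rho)}{\rho}|\partial^\alpha a|^2+\rho|\partial^\alpha\bu|^2+|\partial^\alpha\bB|^2\Big)\simeq\|U\|_m^2 .
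\]

\begin{lem}\label{high}
Assume \eqref{ass}. For every integer $3\le m\le s$,
\[
\frac{d}{dt}E_m+c\|\bu\|_{m+1}^2\lesssim\|\bu\|_3\|U\|_m^2+\|U\|_3\|\bu\|_m\|U\|_m .
\]
\end{lem}

\begin{proof}
Write $f^\alpha=\partial^\alpha f$ for $|\alpha|\le m$. Differentiating \eqref{quasi} gives
\begin{align*}
&D_ta^\alpha+\rho\dv\bu^\alpha=R_1,\\
&D_t\bu^\alpha+\rho^{-1}\big(P'(\rho)\nabla a^\alpha+b_j\nabla B_j^\alpha-\bb\cdot\nabla\bB^\alpha-L\bu^\alpha\big)=R_2,\\
&D_t\bB^\alpha+\bb\dv\bu^\alpha-\bb\cdot\nabla\bu^\alpha=R_3 .
\end{align*}
Componentwise, $R_1$ and $R_3$ are sums of commutators of the forms $[\partial^\alpha,\bu]\nabla U$ and $[\partial^\alpha,U]\nabla\bu$. The remainder $R_2$ consists of $[\partial^\alpha,\rho^{-1}]L\bu$ and of terms $[\partial^\alpha,G(U)]\nabla U$ with $G$ smooth. By Lemma \ref{moser},
\begin{align*}
\|(R_1,R_3)\|_0&\lesssim\|\bu\|_3\|U\|_m+\|U\|_3\|\bu\|_m,\\
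\|R_2\|_0&\lesssim\delta\|\bu\|_{m+1}+\|U\|_m\|\bu\|_4+\|U\|_3\|U\|_m .
\end{align*}

Test the three equations with $P'(\rho)a^\alpha/\rho$, $\rho\bu^\alpha$ and $\bB^\alpha$. (For $|\alpha|=s$ this is justified as usual by Friedrichs mollifiers, since $\bu\in L^2_tH^{s+1}$.) For any weight $g=g(\rho)$, the continuity equation gives
\[
\int g\,f\,D_tf=\frac12\frac{d}{dt}\int gf^2-\frac12\int(g-\rho g')f^2\dv\bu .
\]
So the material derivatives contribute $\frac12\frac{d}{dt}E_m+O(\|\bu\|_3\|U\|_m^2)$ after summation in $\alpha$. The viscous term is $-\int L\bu^\alpha\cdot\bu^\alpha\ge\mu\|\nabla\bu^\alpha\|_0^2$. The other terms on the left add up to
\[
\int\Big(P'(\rho)\dv(a^\alpha\bu^\alpha)+b_j\dv(B_j^\alpha\bu^\alpha)-\bb\cdot\nabla(\bu^\alpha\cdot\bB^\alpha)\Big),
\]
which is $O(\|U\|_3\|\bu\|_m\|U\|_m)$ after one integration by parts. Using \eqref{poinu}, we obtain
\[
\frac{d}{dt}E_m+c\|\bu\|_{m+1}^2\lesssim\|\bu\|_3\|U\|_m^2+\|U\|_3\|\bu\|_m\|U\|_m+\delta\|\bu\|_{m+1}^2+\|U\|_m\|\bu\|_4\|\bu\|_m .
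\]
By \eqref{interp}, $\|\bu\|_4\|\bu\|_m\le\|\bu\|_3\|\bu\|_{m+1}$, so the last term is at most $\|\bu\|_3\|U\|_m^2+\delta\|\bu\|_{m+1}^2$. For small $\delta$ the multiples of $\delta\|\bu\|_{m+1}^2$ are absorbed on the left.
\end{proof}

\subsection{Estimate of the force}
The next lemma contains no time derivative. It says that the force measures the distance to the family of steady states.

\begin{lem}\label{coer}
Assume \eqref{ass}. Then
\[
\|W\|_{-1}+\|p\|_0\lesssim\|\bF\|_{-1}\lesssim\|W\|_0+\|p\|_0 .
\]
\end{lem}

\begin{proof}
By \eqref{vert}, $\bF=\dv\big(\bb\otimes\bb-\ol\bb\otimes\ol\bb-(q-q_*)I\big)-\nabla p$. The matrix in parentheses is pointwise $O(|W|)$, which proves the upper bound.

For the lower bound, use \eqref{vert} to write
\[
\partial_3\bB-\nabla q=\bF-\wt{\bB_h}\cdot\nabla_h\bB-B_3\partial_3\bB .
\]
The two terms on the left are orthogonal in $H^{-1}$, because $\dv\bB=0$. By \eqref{prod} and \eqref{poin}, the last two terms on the right have $H^{-1}$ norm $O(\delta\|\partial_3\bB\|_{-1})$. For small $\delta$, therefore,
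\[
\|\partial_3\bB\|_{-1}+\|\nabla q\|_{-1}\lesssim\|\bF\|_{-1}.
\]
Since $\partial_3a=(\partial_3q-\bb\cdot\partial_3\bB)/P'(\rho)$, \eqref{prod} gives the same bound for $\|\partial_3a\|_{-1}$. Hence $\|W\|_{-1}\lesssim\|\bF\|_{-1}$ by \eqref{poin}.

Finally, expand $q$ by Taylor's formula about $(\ol\rho,\ol\bb)$. The constant term is $q_*$, the term linear in $W$ has zero $x_3$-average, and the remainder is $O(|W|^2)$. Thus
\[
\|\ol q-q_*\|_0\lesssim\|W\|_{L^4}^2\lesssim\|W\|_1^2\le\|W\|_3\|W\|_{-1}\lesssim\|\bF\|_{-1}.
\]
The mean is the best constant approximation in $L^2$, so \eqref{poin} yields
\[
\|p\|_0\le\Big\|q_*-\int q\Big\|_0\le\|q_*-\ol q\|_0+\Big\|q-\int q\Big\|_0\lesssim\|\bF\|_{-1}.\qedhere
\]
\end{proof}

\subsection{Estimate of the relative energy}
We now prove the inequality responsible for all the decay in Theorem \ref{thm1}.

\begin{lem}\label{low}
Assume \eqref{ass}. There is a constant $\eta>0$ such that $\cL=\cR-\eta\langle\rho\bu,\bF\rangle_{-1}$ satisfies
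\[
\cL\simeq\|V\|_0^2,\qquad \frac{d}{dt}\cL+c\big(\|\bu\|_1^2+\|\bF\|_{-1}^2\big)\le0 .
\]
\end{lem}

\begin{proof}
Oscillations are orthogonal to functions of $x_h$, and $\Pi''\simeq1$ on $[\frac12,\frac32]$. Hence
\[
\cH(\rho,\bb)-\cH(\ol\rho,\ol\bb)=\int\Big(\Pi(\rho)-\Pi(\ol\rho)-\Pi'(\ol\rho)\wt a+\frac12|\wt\bB|^2\Big)\simeq\|W\|_0^2 ,
\]
and $\cR\simeq\|V\|_0^2$. Lemma \ref{coer} gives $|\langle\rho\bu,\bF\rangle_{-1}|\lesssim\|V\|_0^2$, so $\cL\simeq\|V\|_0^2$ for small $\eta$. We differentiate the parts of $\cL$ in turn.

\medskip
\noindent\textbf{(i) The energy of the solution.}
For test functions $\varphi$ and $\psi=(\psi_1,\psi_2,\psi_3)$, \eqref{mhd} gives
\begin{equation}\label{weak}
\int\big(\varphi\,\partial_t\rho+\psi\cdot\partial_t\bb\big)=\int\big(\rho\bu\cdot\nabla\varphi+(b_j\bu-u_j\bb)\cdot\nabla\psi_j\big).
\end{equation}
The choice $(\varphi,\psi)=(\Pi'(\rho),\bb)$ shows that $\frac{d}{dt}\cH(\rho,\bb)=-\int\bu\cdot\bF$. With the momentum equation, this yields the energy law
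\begin{equation}\label{e1}
\frac{d}{dt}\Big(\frac12\int\rho|\bu|^2+\cH(\rho,\bb)\Big)=\int\bu\cdot L\bu\le-\mu\|\nabla\bu\|_0^2 .
\end{equation}

\medskip
\noindent\textbf{(ii) The energy of the average.}
Now take $(\varphi,\psi)=(\Pi'(\ol\rho),\ol\bb)$. These functions do not depend on $x_3$, so the left side of \eqref{weak} is $\frac{d}{dt}\cH(\ol\rho,\ol\bb)$. On the right, insert $\rho=\ol\rho+\wt a$ and $\bb=\ol\bb+\wt\bB$:
\[
\frac{d}{dt}\cH(\ol\rho,\ol\bb)=\int\bu\cdot\big(\nabla q_*-\ol\bb\cdot\nabla\ol\bb\big)+\int\Big(\wt a\,\bu\cdot\nabla\Pi'(\ol\rho)+(\wt{B_j}\bu-u_j\wt\bB)\cdot\nabla\ol{b_j}\Big).
\]
Both $\nabla\Pi'(\ol\rho)$ and $\nabla\ol\bb$ are $O(\delta)$ in $H^2$. So \eqref{vert} and \eqref{prod} give
\begin{equation}\label{e2}
\frac{d}{dt}\cH(\ol\rho,\ol\bb)=\int\bu\cdot\nabla p+O\big(\delta\|\bu\|_1\|W\|_{-1}\big).
\end{equation}

\medskip
\noindent\textbf{(iii) The pressure term.}
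Averaging the equations for $\rho$ and $b_3$, and using $\ol{\partial_3u_3}=0$, we find
\[
\partial_t\ol\rho=-\dv\ol\bu-\ol{\dv(a\bu)},\qquad \partial_t\ol{b_3}=-\dv\ol\bu-\ol{\dv(B_3\bu-u_3\bB)} .
\]
In $\partial_tq_*=P'(\ol\rho)\partial_t\ol\rho+\ol{b_3}\,\partial_t\ol{b_3}$ both coefficients are $1+O(\delta)$. It follows that $\|\partial_tq_*+2\dv\ol\bu\|_0\lesssim\delta\|\bu\|_1$. Since $p$ has mean zero and does not depend on $x_3$,
\begin{equation}\label{e3}
\frac14\frac{d}{dt}\int p^2=\frac12\int p\,\partial_tq_*=\int\bu\cdot\nabla p+O\big(\delta\|\bu\|_1\|p\|_0\big).
\end{equation}
Add \eqref{e1} and \eqref{e3}, and subtract \eqref{e2}. The terms $\int\bu\cdot\nabla p$ cancel, and \eqref{poinu} and Lemma \ref{coer} leave
\begin{equation}\label{e4}
\frac{d}{dt}\cR+c\|\bu\|_1^2\le C\delta\|\bu\|_1\|\bF\|_{-1}.
\end{equation}

\medskip
\noindent\textbf{(iv) The cross term.}
By \eqref{mhd} and \eqref{force},
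\[
\|\partial_t(\rho\bu)-\bF\|_{-1}=\|L\bu-\dv(\rho\bu\otimes\bu)\|_{-1}\lesssim\|\bu\|_1,\qquad
\|\partial_t\bF\|_{-1}\lesssim\|\partial_t(\rho,\bb)\|_0\lesssim\|\bu\|_1 .
\]
Hence $\frac{d}{dt}\langle\rho\bu,\bF\rangle_{-1}\ge\frac12\|\bF\|_{-1}^2-C\|\bu\|_1^2$. Together with \eqref{e4}, this gives
\[
\frac{d}{dt}\cL+(c-C\eta)\|\bu\|_1^2+\frac\eta2\|\bF\|_{-1}^2\le C\delta\|\bu\|_1\|\bF\|_{-1}.
\]
The lemma follows on fixing $\eta$ small and then taking $\delta$ small.
\end{proof}

\section{Closure of the a priori estimates and proof of Theorem \ref{thm1}}\label{clo}

Assume \eqref{ass} and $\varepsilon\le1$. Put $w=1+t$ and
\[
X=w^{-1-\sigma}E_s,\qquad Y=w^{-\sigma}\|\bu\|_{s+1}^2,\qquad Z=w^{s-\sigma}\big(\|\bu\|_1^2+\|\bF\|_{-1}^2\big).
\]
Lemma \ref{moser} gives $\|V\|_s^2\lesssim E_s$, and Lemma \ref{coer} gives $\|V\|_{-1}\lesssim\|\bu\|_1+\|\bF\|_{-1}$. Interpolating $V$ between $H^s$ and $H^{-1}$, and $\bu$ between $H^{s+1}$ and $H^1$, we get
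\begin{gather}
w^{s-1-\sigma}\|V\|_0^2\lesssim X^{\frac1{s+1}}Z^{\frac s{s+1}},\label{i1}\\
w^{j-\sigma}\|\bu\|_{s+1-j}^2\le Y^{1-\frac js}Z^{\frac js}\le Y+Z,\qquad j=1,2.\label{i2}
\end{gather}
Lemma \ref{low}, \eqref{i1} and Young's inequality yield a constant $C_1$ such that
\[
\frac{d}{dt}\big(w^{s-\sigma}\cL\big)+cZ\le C_1X .
\]
By \eqref{i2} with $j=1$, we have $w^{-\sigma}\|\bu\|_s\|U\|_s\lesssim(Y+Z)^{1/2}X^{1/2}$. Lemma \ref{high} with $m=s$ therefore gives
\[
\frac{d}{dt}\big(w^{-\sigma}E_s\big)+\sigma X+cY\le C\|\bu\|_3\,w^{-\sigma}E_s+C\delta(X+Y+Z).
\]
Take $\kappa=\sigma/(2C_1)$ in \eqref{defPhi}, and then fix $\delta$ so small that the last term is absorbed. The two inequalities combine to
\[
\frac{d}{dt}\Phi+c(Y+Z)\le C\|\bu\|_3\,\Phi .
\]
Since $\Phi(0)\lesssim\varepsilon^2$ and $\int_0^T\|\bu\|_3\,dt\le1$, Gronwall's inequality shows that
\begin{equation}\label{main}
\sup_{[0,T]}\Phi+\int_0^T(Y+Z)\,dt\lesssim\varepsilon^2 .
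\end{equation}

We can now improve \eqref{ass}. By \eqref{i2} with $j=2$, and because $\sigma<1$,
\[
\int_0^T\|\bu\|_{s-1}\,dt\le\Big(\int_0^\infty w^{\sigma-2}dt\Big)^{\frac12}\Big(\int_0^T(Y+Z)\,dt\Big)^{\frac12}\lesssim\varepsilon .
\]
Lemma \ref{high} with $m=s-1\ge3$ gives $\frac{d}{dt}E_{s-1}\lesssim\|\bu\|_{s-1}E_{s-1}$. A second use of Gronwall's inequality yields
\begin{equation}\label{improve}
\sup_{[0,T]}\|U\|_{s-1}+\int_0^T\|\bu\|_{s-1}\,dt\le C_2\varepsilon ,
\end{equation}
with $C_2\ge1$ independent of $T$.

Set $\varepsilon_0=\delta/(2C_2)$ and let $\varepsilon\le\varepsilon_0$. The left side of \eqref{ass} is continuous in $T$ and is at most $\delta/2$ at $T=0$. By \eqref{improve}, it is at most $\delta/2$ whenever it is at most $\delta$. So \eqref{ass}, \eqref{main} and \eqref{improve} hold for every $T<T^*$. In particular, $\rho\ge\frac12$ and both bounds in \eqref{bounds} hold on $[0,T^*)$, and Proposition \ref{local} forces $T^*=\infty$.

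Finally, \eqref{main} gives $\|V\|_s\lesssim\varepsilon w^{\sigma/2}$ and $\|V\|_0\lesssim\varepsilon w^{(\sigma-s)/2}$. For $1\le i\le s$ we conclude from \eqref{interp} that
\[
\|(\wt a,\bu,\wt\bB)\|_{s-i}\le\|V\|_s^{1-\frac is}\|V\|_0^{\frac is}\lesssim\varepsilon(1+t)^{\frac{\sigma-i}2}.
\]
This is \eqref{decay}, and Theorem \ref{thm1} is proved. \qed

\end{document}
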